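\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\RR{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\del{\partial}
\newcommand\cL{\mathcal L}
\newcommand\din{d_{\rm in}}
\newcommand\dout{d_{\rm out}}
\newcommand\uin{u^{\rm in}}
\newcommand\uapp{u^{\rm app}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Diffusive-dispersive limits and kinetic relations.\\
Non-convergence for generic flux with multiple inflection points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scalar conservation laws regularized by linear diffusion and dispersion of balanced strengths, and we prove that the vanishing diffusion-dispersion limit need not exist. For every diffusion-dispersion ratio we construct an open set of fluxes, containing generic polynomials, and an open set of smooth approximations of Riemann data, for which the regularized solutions are global, uniformly bounded and strongly precompact, but do not converge. They accumulate at uncountably many entropy solutions of a single Riemann problem, none of which is self-similar. Consequently, for fluxes with multiple inflection points there is in general no Riemann solver describing the limit, whatever kinetic relation or selection criterion is imposed. The solutions consist of four stable undercompressive fronts, one of them non-monotone, which meet and separate cyclically on geometrically growing time scales. Their control for all times rests on an approximate maximum principle for small diffusive-dispersive waves.
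\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

This paper concerns the selection of nonclassical solutions to the Riemann problem for a scalar conservation law,
\begin{equation}\label{eq:cl}
\del_t u+\del_x f(u)=0,
\end{equation}
\begin{equation}\label{eq:riemann}
u(0,x)=u_-\quad(x<0),\qquad u(0,x)=u_+\quad(x>0),
\end{equation}
where the flux $f:\RR\to\RR$ is smooth and has several inflection points. The selection mechanism is the diffusive-dispersive regularization
\begin{equation}\label{eq:dd}
u^\eps_t+f(u^\eps)_x=\eps\alpha\,u^\eps_{xx}+\eps^2u^\eps_{xxx},
\qquad u^\eps(0,x)=\uin(x/\eps).
\end{equation}
The ratio $\alpha>0$ is fixed, $\uin$ is a fixed smooth function with limits $u_\pm$ at $\pm\infty$, and $\eps\to0$. The theory of nonclassical shocks \cite{LeFloch} is built on the following expectation. The traveling waves of \eqref{eq:dd} determine a kinetic relation, the kinetic relation determines a Riemann solver, and this solver gives the limit of $u^\eps$.

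The first two steps were carried out by Jacobs, McKinney, and Shearer \cite{JMS} for the cubic flux, and by Bedjaoui and LeFloch \cite{BL} for fluxes with one inflection point. With more inflection points, non-monotone undercompressive profiles appear, as Bedjaoui, Chalons, Coquel, and LeFloch \cite{BCCL} showed for van der Waals fluids. Laforest and LeFloch \cite{LL} recently classified such profiles for a generic flux with any number of inflection points. They left open the construction of the Riemann solver, and noted that an additional selection criterion would be required. Stability is a natural candidate: the computations of Il'ichev, Chugainova, and Shargatov \cite{ICS} for a quartic flux indicate that only the monotone undercompressive profile is stable. See also \cite{SCT} for a flux with four inflection points.

Concerning the third step, subsequences of $u^\eps$ converge to weak solutions under suitable assumptions, by the work of Schonbek \cite{Schonbek}, Hayes and LeFloch \cite{HL}, and Kondo and LeFloch \cite{KL}. The limit can be identified near a stable wave pattern. We refer to Howard and Zumbrun \cite{HZ} and Dodd \cite{Dodd} for single profiles, and to \cite{CEKS,EHK} for recent results on oscillatory shocks and composite waves. Pego, Smereka, and Weinstein \cite{PSW} found oscillatory instabilities, but these concern the internal structure of a single classical shock. To our knowledge, no example was known in which the limit itself fails to exist.

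In this article we show that the third step is false in the class of fluxes of \cite{LL}. Our main result, Theorem~\ref{thm:main}, is as follows. \emph{For every $\alpha>0$ there are a generic polynomial flux $f$ and a smooth function $\uin$ such that the family $u^\eps$ is bounded and precompact in $L^1_{\rm loc}$, but does not converge, even in the sense of distributions. Its limit points are uncountably many entropy solutions of \eqref{eq:cl}--\eqref{eq:riemann}, and none of them is a function of $x/t$. The same holds for all nearby generic $f$ and all nearby $\uin$.} Thus no Riemann solver describes the limit in general, not even along a subsequence. Along the way we obtain a stable non-monotone undercompressive profile, so that stability and monotonicity are different criteria.

The mechanism is an interaction between four undercompressive fronts of nearly equal speeds. A front feels its right-hand neighbor through an exponential tail, as in the metastable patterns of Carr and Pego \cite{CP}. When its speed changes, conservation forces it to emit a wave, which alters the speeds of all the fronts to its right. The three interaction strengths then formally solve a Lotka--Volterra system. We design the flux so that this system has an attracting heteroclinic cycle of May--Leonard type \cite{ML}, along which time averages do not converge \cite{Gaunersdorfer}. On the hyperbolic scale the distances between the fronts follow an expanding spiral, of the kind found by Bernard and El Kharroubi \cite{BEK} for reflection problems (see also \cite{BDH}). The main analytic difficulty is that the emitted waves do not decay, and must be bounded for all times although \eqref{eq:dd} has no maximum principle.

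The paper is organized as follows. Section~\ref{sec:2} contains background material. In Section~\ref{sec:3} we study the stability of fronts and construct the flux. Section~\ref{sec:4} treats the finite-dimensional system for the fronts, and Section~\ref{sec:5} proves an approximate Lax--Oleinik formula for small waves. In Section~\ref{sec:6} we justify the finite-dimensional system for all times and establish the main result. Section~\ref{sec:7} discusses its scope.

\section{Generic flux and compactness}\label{sec:2}

\subsection{Background material}

By an entropy solution we mean a bounded weak solution satisfying the entropy inequality for the entropy $u^2/2$. It is self-similar if it is a function of $x/t$.

Replacing $f$ by $\alpha^{-2}f$ and rescaling $t$ and $x$, we may assume that $\alpha=1$. Then $u^\eps(t,x)=u(t/\eps,x/\eps)$, where
\begin{equation}\label{eq:main}
u_t+f(u)_x=u_{xx}+u_{xxx},\qquad u(0,\cdot)=\uin .
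\end{equation}
The total flux $J=f(u)-u_x-u_{xx}$ satisfies
\begin{equation}\label{eq:J}
u_t+J_x=0,\qquad J_t+f'(u)J_x=J_{xx}+J_{xxx}.
\end{equation}

Let $\Gamma_\tau$ be the kernel of $e^{\tau(\del^2+\del^3)}$. For $0<\nu\le1/6$ and $k=0,1$, Plancherel's formula gives
\[
\|e^{\nu|y|}\del^k\Gamma_\tau\|_{L^2}\le C\tau^{-1/4}(\tau^{-k/2}+\nu^k)e^{2\nu^2\tau}.
\]
Taking $\nu=\frac16\min(1,\tau^{-1/2})$, and then $\nu=\frac16$, we obtain
\begin{equation}\label{eq:kernel}
\|\del^k\Gamma_\tau\|_{L^1}\le C\tau^{-k/2}(1+\tau^{-1/4}),\qquad
\int_{|y|>r}|\del^k\Gamma_\tau|\,dy\le C(1+\tau^{-3/4})e^{\tau/18-r/6}.
\end{equation}
These singularities are integrable at $\tau=0$. Moreover $\Gamma_\tau*w=w+\int_0^\tau\Gamma_s*(w''+w''')\,ds$. By Duhamel's formula, \eqref{eq:main} is therefore locally well posed in the space $C_b^\infty$ of functions with all derivatives bounded, and the solution continues as long as it is bounded. On bounded time intervals it depends in a Lipschitz manner on the data and on source terms, with a loss of at most three derivatives.

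\subsection{The class of flux-functions}

We use the terminology of \cite{LL}, restricted to smooth functions.

\begin{definition}
A smooth flux $f$ is \textbf{generic} if $f''$ has a finite number $n\ge1$ of zeros, all simple, and if $f'(u)\to+\infty$ as $u\to+\infty$ and $(-1)^{n+1}f'(u)\to+\infty$ as $u\to-\infty$.
\end{definition}

Generic polynomials are dense in $C^m(\mathcal U)$ for each $m$ and each compact interval $\mathcal U$. Indeed, one approximates by a polynomial, adds a small positive multiple of a high odd power, and then adds a small multiple of $u^2$ to make the zeros of $f''$ simple.

The next lemma is the standard compensated compactness argument of \cite{Schonbek,HL}.

\begin{lemma}\label{lem:compact}
Let $f$ be generic, let $\uin(\pm\infty)=u_\pm$, and let $u$ be a global solution of \eqref{eq:main} which is bounded together with its first three $x$-derivatives. Then every sequence $u^{\eps_k}$ with $\eps_k\to0$ has a subsequence converging in $L^1_{\rm loc}$ to an entropy solution of \eqref{eq:cl}--\eqref{eq:riemann}.
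\end{lemma}

\begin{proof}
For a smooth pair $(U,Q)$ with $Q'=U'f'$, and omitting the superscript $\eps$,
\[
U_t+Q_x=\del_x\big(\eps U'u_x+\eps^2U'u_{xx}-\tfrac12\eps^2U''u_x^2\big)-\eps U''u_x^2+\tfrac12\eps^2U'''u_x^3 .
\]
The functions $\eps^k\del_x^ku$, $k\le3$, are bounded. The choice $U=u^2/2$ therefore shows that $\eps u_x^2$ is bounded in $L^1_{\rm loc}$. Hence $\eps u_x\to0$ in $L^2_{\rm loc}$, and an integration by parts gives $\eps^2u_{xx}\to0$ in $L^2_{\rm loc}$. For every $U$, the bracket thus tends to zero in $L^2_{\rm loc}$, and the last two terms are bounded in $L^1_{\rm loc}$. By Murat's lemma, $U_t+Q_x$ is precompact in $H^{-1}_{\rm loc}$. Since $f$ is affine on no interval, Tartar's theorem \cite{Tartar} gives precompactness in $L^1_{\rm loc}$. We pass to the limit in the identity with $U=u$ and $U=u^2/2$.
\end{proof}

\section{Diffusive-dispersive fronts}\label{sec:3}

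\subsection{The traveling wave problem}

Let $f_0$ be a smooth flux.

\begin{definition}
A \textbf{front} from $u_-$ to $u_+\ne u_-$ is a solution of
\begin{equation}\label{eq:front}
\phi''+\phi'=f_0(\phi),\qquad\phi(\pm\infty)=u_\pm,
\end{equation}
where $f_0(u_\pm)=0$ and $f_0'(u_\pm)=2$.
\end{definition}

A front is a saddle connection, that is, the profile of a stationary undercompressive shock. The eigenvalues at both saddles are $1$ and $-2$. Hence there are constants $A^\pm\ne0$ such that
\[
\phi=u_-+A^-e^y+O(e^{2y})\quad(y\to-\infty),\qquad
\phi=u_++A^+e^{-2y}+O(e^{-4y})\quad(y\to+\infty),
\]
and these expansions can be differentiated. We set
\[
V=f_0'(\phi)-2,\qquad L=\del^2+\del-2-V,\qquad\cL=L\del,\qquad N=\int_\RR e^y\phi'\,dy .
\]
When $N\ne0$, we also set
\[
\psi=N^{-1}e^y\phi',\qquad\bar u=\int_\RR\psi\,\phi\,dy .
\]
We have $L\phi'=0$, and therefore, for every function $w$,
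\begin{equation}\label{eq:wronskian}
e^y\phi'Lw=\big(e^y(\phi'w'-\phi''w)\big)'.
\end{equation}
Fix $\chi\in C_c^\infty$ with $\int\chi\phi'=1$. The Fredholm alternative for $L$ reads as follows. For bounded continuous $k$, the equation $Lw=k$ has a bounded solution if and only if $\int e^y\phi'k=0$. There is then exactly one with $\int\chi w=0$, and
\begin{equation}\label{eq:fredholm}
\|w\|_\infty\le C\|k\|_\infty .
\end{equation}
If $k$ tends exponentially to $k_\pm$ at $\pm\infty$, then $w$ tends exponentially to $-k_\pm/2$.

\subsection{Stability of fronts}

We consider $\cL$ on $\mathcal H=L^2(\RR,e^{-y}dy)$ and use the Evans function \cite{AGJ} in the form of a transmission coefficient \cite{PW}. For $V=0$ the operator is $\cL_\infty=P(\del)$, where $P(\mu)=\mu(\mu-1)(\mu+2)$, and
\begin{equation}\label{eq:symbol}
\Re P(\nu+ik)=P(\nu)-(3\nu+1)k^2,\qquad P(1/2)=-5/8 .
\end{equation}
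So for $\Re\lambda>-1/2$ the equation $P(\mu)=\lambda$ has one root $\mu=\mu(\lambda)$ with $\Re\mu>1/2$, and two with real part less than $1/2$. Note that $\mu(0)=1$.

For a solution of $\cL W=\lambda W$, the vector $Y=e^{-\mu y}(W,W',W'')$ satisfies a system $Y'=\mathbf AY+VY_2\,(0,0,1)$. Here $e^{y\mathbf A}$ is bounded for $y\ge0$ and tends, as $y\to+\infty$, to a projection onto the line through $\mathbf e=(1,\mu,\mu^2)$. The associated Volterra equation gives a unique solution $W_\lambda$ with $Y(-\infty)=\mathbf e$, and we define $D(\lambda)$ by
\[
Y(+\infty)=D(\lambda)\,\mathbf e .
\]
The function $D$ is analytic, and its zeros are the eigenvalues of $\cL$ in $\Re\lambda>-1/2$. At a zero, $W_\lambda$ and its derivatives are $O(e^{y/2})$ at $+\infty$.

\begin{lemma}\label{lem:evans}
\begin{itemize}
\item[i)] The zeros of $D$ are bounded in terms of $\|V\|_\infty$.
\item[ii)] Let $V_1,V_2$ and $V^n$ be potentials with Evans functions $D_1,D_2$ and $D^n$. If $V^n-V_1-V_2(\cdot-l_n)\to0$ in $L^1$ and $l_n\to+\infty$, then $D^n\to D_1D_2$ locally uniformly.
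\item[iii)] For a front, $D(0)=0$ and
\[
D'(0)=-\frac1{6A^-A^+}\int_\RR e^y\phi'(\phi-u_-)\,dy .
\]
\end{itemize}
\end{lemma}

\begin{proof}
An eigenfunction satisfies $W'=-\del(\lambda-\cL_\infty)^{-1}VW'$. By \eqref{eq:symbol}, the norm of $\del(\lambda-\cL_\infty)^{-1}$ on $\mathcal H$ tends to zero as $|\lambda|\to\infty$ with $\Re\lambda>-1/2$. This proves i).

By Gronwall's lemma, $D$ is locally Lipschitz with respect to $V\in L^1$, so in ii) we may take $V_1,V_2$ compactly supported. To the right of the first support $Y$ tends to $D_1\mathbf e$, and the second potential multiplies this vector by $D_2$.

For iii), we have $W_0=(\phi-u_-)/A^-$, which is bounded, so $D(0)=0$. The function $w=\del_\lambda W_\lambda'|_{\lambda=0}$ solves $Lw=W_0$, and both $e^{-y}w$ and $e^{-y}w'$ tend to $D'(0)$ at $+\infty$. Integrating \eqref{eq:wronskian} gives $\int e^y\phi'W_0=-6A^+D'(0)$.
\end{proof}

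\begin{definition}
A front is \textbf{stable} if $\lambda=0$ is a simple zero of $D$ and the only zero with $\Re\lambda\ge0$.
\end{definition}

We need the following auxiliary fact. Its proof is a rotation argument of the type used in oscillation theory.

\begin{lemma}\label{lem:monotone}
A monotone front is stable and satisfies $D'(0)>0$. Moreover $\bar u$ lies strictly between $(u_-+u_+)/2$ and $u_+$.
\end{lemma}

\begin{proof}
The number $\bar u$ is the mean of $u$ for the weight $e^{y(u)}du$, which increases along the front. This proves the last assertion. Lemma~\ref{lem:evans} gives $D'(0)>0$, since $A^-A^+<0$.

Let $\lambda\ne0$ with $0\le\arg\lambda\le\pi/2$. Put $p=|\phi'|$, $W=W_\lambda$, $h=W'/p$ and $k=e^y(pW''-p'W')$. By \eqref{eq:wronskian},
\[
W'=ph,\qquad h'=e^{-y}p^{-2}k,\qquad k'=\lambda e^ypW .
\]
Let $\theta_1,\theta_2,\theta_3$ be the arguments of $h/W$, $k/h$, $\lambda W/k$. At $-\infty$ they tend to the arguments of $\mu$, $\mu-1$, $\mu+2$. By \eqref{eq:symbol} we have $\Re\mu>1$. If $\lambda$ is real, all three angles vanish identically. Otherwise $\Im\mu>0$, so the limiting angles lie in $(0,\pi/2)$, and their sum is $\arg\lambda$. With cyclic indices,
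\[
\theta_i'=q_{i+1}\sin\theta_{i+1}-q_i\sin\theta_i,
\]
where $q_1,q_2,q_3$ are the moduli of $W'/W$, $h'/h$, $k'/k$. So the angles remain positive with constant sum, and stay in $[0,\pi/2]$. Consequently $|W|,|h|,|k|$ are nondecreasing; in particular they never vanish, and the angles remain defined. If $D(\lambda)$ were zero, we would have $k=O(e^{-y/2})$ at $+\infty$, which is impossible. The case $\Im\lambda<0$ follows by conjugation.
\end{proof}

Stability will be used only through the next lemma.

\begin{lemma}[Liouville lemma]\label{lem:liouville}
Let $\phi$ be a stable front. Let $I$ solve $I_t=\cL I$ on $(-\infty,0]\times\RR$, and be bounded together with its first three $y$-derivatives. Then $I=a+s(\phi-u_-)$ for two constants $a,s$.
\end{lemma}

\begin{proof}
On $\mathcal H$, \eqref{eq:symbol} gives $\|e^{\tau\cL_\infty}\|\le e^{-5\tau/8}$ and $\|\del e^{\tau\cL_\infty}\|\le C\tau^{-1/2}e^{-\tau/2}$. The function $VI_y$ is bounded in $\mathcal H$. Hence
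\[
W(t)=-\int_0^\infty e^{\tau\cL_\infty}(VI_y)(t-\tau)\,d\tau
\]
and $W_y(t)$ are bounded in $\mathcal H$. Apply Duhamel's formula to $I_y$ from time $t-T$. The free term is $O(T^{-1/2})$ by \eqref{eq:kernel}, so $I_y=W_y$. It follows that $W_t=\cL W$ and that $I-W$ is a constant $a$.

The operators $V\del e^{\tau\cL_\infty}$ are compact, and so is $e^{t\cL}-e^{t\cL_\infty}$. The semigroup $e^{t\cL}$ is thus quasi-compact. By \cite[Section V.3]{EN}, it is the sum of an exponentially decaying part and of the contributions of the eigenvalues with $\Re\lambda\ge0$. The only such eigenvalue is $0$, with eigenfunction $\phi-u_-$. It has no Jordan chain, because $\int e^y\phi'\cL w=0$ for all $w$ in the domain, while $\int e^y\phi'(\phi-u_-)\ne0$. A solution which is bounded in $\mathcal H$ for $t\le0$ is therefore a constant multiple of $\phi-u_-$.
\end{proof}

\subsection{A flux with four fronts}

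Quantities attached to a front $\phi_j$ will carry the index $j$.

\begin{proposition}\label{prop:flux}
There are states
\[
u_0<u_1=-1<u_3=0<u_4=1<u_2,
\]
a smooth flux $f_0$ with
\begin{equation}\label{eq:local}
f_0(u)=2(u-u_j)+\tfrac12(u-u_j)^2\quad\text{near each }u_j,
\end{equation}
and stable fronts $\phi_j$ from $u_{j-1}$ to $u_j$, $1\le j\le4$, with the following properties.
\begin{itemize}
\item[i)] The fronts $\phi_1,\phi_4$ are increasing, $\phi_3$ is decreasing, and $\phi_2$ first increases and then decreases. In all cases $N_jA_j^+<0$.
\item[ii)] We have $\bar u_3<\bar u_4$ and $\bar u_2>u_2$. Keeping $u_2,\bar u_3,\bar u_4$ fixed, one can take $\bar u_2$ and $-u_0$ arbitrarily large.
\item[iii)] For every $\gamma\in\RR^4$ there is $g\in C_c^\infty$, vanishing near the $u_j$, such that $\int\psi_j\,g(\phi_j)\,dy=\gamma_j$ for $1\le j\le4$.
\end{itemize}
\end{proposition}

\begin{proof}
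We build $f_0$ from the inside out, imposing \eqref{eq:local} on a small neighborhood of each new state. Two observations are used.

First, a graph $\phi'=p(\phi)$ with $p\ne0$ is an orbit exactly when $f_0=p(p'+1)$. So two arcs of orbits lying in the same half-plane can be joined by any smooth non-vanishing $p$, over an interval where $f_0$ has not yet been defined.

Second, if $G'=f_0$, the energy $\phi'^2/2-G(\phi)$ decreases strictly along nonconstant orbits. Thus $G>G(u_-)$ along a front leaving $u_-$. Likewise, a separatrix entering a saddle $u_s$, followed backward, crosses without turning any adjacent interval on which $G>G(u_s)$. It cannot blow up there, since $|p'|\le1+|f_0/p|$.

\emph{Step 1: the fronts $\phi_4$ and $\phi_3$.} Join the outgoing separatrix of $u_3$ to the incoming separatrix of $u_4$ in the upper half-plane. This gives $\phi_4$, and $\bar u_4>1/2$ by Lemma~\ref{lem:monotone}. Fix $u_2\in(1,2\bar u_4)$. Since $G>G(u_3)$ on $(u_3,u_4]$, the separatrix entering $u_3$ from the right extends backward beyond $u_4$. Join it to the outgoing separatrix of $u_2$. This gives $\phi_3$, and $\bar u_3<u_2/2<\bar u_4$.

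\emph{Step 2: two auxiliary fronts.} Take a large state $u_*$, impose \eqref{eq:local} near it, and construct a decreasing front $\phi_\downarrow$ from $u_*$ to $u_2$. We choose its graph over $(u_2,u_2+1]$ independently of $u_*$. We also take $|p|$ so large that the passage from $u_*-1$ to $u_2+1$ takes time at most $1$. Normalize the weight $e^{y(u)}$ to be $1$ at $u_2+1$. It then has a fixed finite mass on $(u_2,u_2+1)$, lies in $[e^{-1},1]$ on $[u_2+1,u_*-1]$, and is at most $1$ beyond. Therefore $\bar u_\downarrow\to\infty$ as $u_*\to\infty$.

The fronts $\phi_\downarrow$ and $\phi_3$ show that $G>G(u_*)$ on $[u_3,u_*)$. So the separatrix entering $u_*$ from the left extends backward beyond $u_3$. Joining it to the outgoing separatrix of $u_1$ gives an increasing front $\phi_\uparrow$ from $u_1$ to $u_*$.

\emph{Step 3: the front $\phi_2$.} Add $\theta_1g_1+\theta_2g_2$ to $f_0$, where $g_1,g_2\ge0$ are nonzero bump functions supported in $(u_1,u_3)$ and $(u_2,u_*)$ respectively. This does not affect $\phi_3$ or $\phi_4$. The Melnikov integral $\int e^y\phi_\downarrow'g_2(\phi_\downarrow)$ is nonzero, so $\theta_2$ splits the connection $\phi_\downarrow$ transversally. For small $\theta_2$ of the appropriate sign, the separatrix entering $u_2$, followed backward, passes through the hyperbolic sector to the left of $u_*$. It turns there once and then follows $\phi_\uparrow$. Its height over $u=u_3$ tends to that of $\phi_\uparrow$ as $\theta_2\to0$.

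The height over $u=u_3$ of the outgoing separatrix of $u_1$ depends only on $\theta_1$. Its derivative is nonzero, since $\int e^y\phi_\uparrow'g_1(\phi_\uparrow)\ne0$. We can therefore match the two heights, with $\theta_1\to0$ as $\theta_2\to0$. This gives a front $\phi_2$ from $u_1$ to $u_2$ with one turn.

After a translation, $\phi_2\to\phi_\uparrow$ and $\phi_2(l+\cdot)\to\phi_\downarrow$ locally uniformly, for some $l\to\infty$. The approach to the three saddles is exponential, uniformly in $\theta_2$. By dominated convergence,
\[
V_2-V_\uparrow-V_\downarrow(\cdot-l)\to0\ \text{ in }L^1,\qquad
e^{-l}N_2\to N_\downarrow<0,\qquad\bar u_2\to\bar u_\downarrow .
\]

\emph{Step 4: stability of $\phi_2$.} We use the gluing principle for Evans functions, cf.~\cite{SS}. By Lemmas~\ref{lem:evans} and~\ref{lem:monotone} and Hurwitz's theorem, for small $\theta_2$ the Evans function of $\phi_2$ has exactly two zeros near the origin and no other zero in $\Re\lambda\ge0$. One of them is $0$, so the other, $\lambda_*$, is real. Write this function as $\lambda(\lambda-\lambda_*)h(\lambda)$. Then $h(0)\to D_\uparrow'(0)D_\downarrow'(0)>0$. On the other hand, $A_2^\pm>0$, $N_2<0$ and $\bar u_2>u_1$, so Lemma~\ref{lem:evans} iii) gives $-\lambda_*h(0)>0$. Hence $\lambda_*<0$, and $\phi_2$ is stable. We fix such a $\theta_2$.

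\emph{Step 5: conclusion.} For any $u_0<u_1$, construct an increasing front $\phi_1$ over $(u_0,u_1)$. For iii), take bump functions supported in $(u_3,u_4)$, $(u_4,u_2)$, $(u_1,u_3)$ and $(u_0,u_1)$. These intervals are crossed exactly once by $\phi_4,\phi_3,\phi_2,\phi_1$ respectively, and none of these fronts meets an interval later in the list. The linear system for the four coefficients is thus triangular with nonzero diagonal.
\end{proof}

\section{The reduced system for the fronts}\label{sec:4}

\subsection{The interaction matrix}

For $1\le j\le4$ we put
\[
\Delta_j=u_j-u_{j-1},\qquad e_j=\bar u_j-u_{j-1},\qquad
n_j=\frac1{|\Delta_j|},\qquad m_j=\frac1{|e_j|},\qquad r_j=\frac{m_j}{n_j}-1 .
\]
The numbers $\Delta_j$, $e_j$ and $A_j^-$ have the same sign $\sigma_j$, and $(\sigma_1,\dots,\sigma_4)=(+,+,-,+)$.

Given $\gamma\in\RR^4$ and $b=(b_1,b_2,b_3)$, and with the convention $b_4=0$, consider the triangular linear system
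\begin{equation}\label{eq:reduced}
a_1=0,\qquad a_{j+1}=a_j+\Delta_js_j,\qquad
a_j+e_js_j=\gamma_j-\sigma_{j+1}\frac{e_j}{\Delta_j}b_j\qquad(1\le j\le4).
\end{equation}
In Section~\ref{sec:6}, $s_j$ will be the speed of the $j$-th front, $a_j$ the flux arriving from its left, and $b_j$ the strength of its interaction with the next front. The second equation is the Rankine--Hugoniot relation, and the third is a linearized kinetic relation.

For $\gamma=0$ the solution is
\begin{gather*}
s_1=-n_1b_1,\qquad s_2=m_2b_1+n_2b_2,\qquad s_3=m_3(r_2b_1+b_2)+n_3b_3,\\
s_4=m_4\big(r_3(r_2b_1+b_2)+b_3\big).
\end{gather*}
In general, therefore, $s_{j+1}-s_j=c_j+(Mb)_j$ for $j=1,2,3$, where $c$ depends linearly on $\gamma$ and
\begin{equation}\label{eq:M}
M=\begin{pmatrix}
m_2+n_1&n_2&0\\
r_2m_3-m_2&m_3-n_2&n_3\\
-r_2q&-q&m_4-n_3
\end{pmatrix},\qquad q=m_3-r_3m_4=m_3m_4(\bar u_4-\bar u_3).
\end{equation}
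Every $c\in\RR^3$ is obtained for some $\gamma$, since for $b=0$ the speeds can be prescribed freely.

Proposition~\ref{prop:flux} gives $q>0$ and $r_2<0$. Also $|e_3|<|\Delta_2|$ and $|e_4|<|\Delta_3|$. Hence
\begin{equation}\label{eq:signs}
M_{jj}>0,\qquad M_{12},M_{23},M_{31}>0,\qquad M_{21},M_{32}<0,\qquad M_{13}=0 .
\end{equation}
The inequality $r_2<0$ is the reason for using a non-monotone front; a monotone one has $r>0$. When $\bar u_2$ and $-u_0$ tend to infinity, $M_{11}\to0$, while the other nonzero entries have finite nonzero limits.

\subsection{An expanding spiral}

We choose
\[
\beta_2=1,\qquad\beta_3=\frac{2M_{22}}{M_{23}},\qquad\beta_1=\frac{2M_{33}\beta_3}{M_{31}},\qquad c_j=-M_{jj}\beta_j .
\]
Let $w^j$ be the value of $c+Mb$ when $b_j=\beta_j$ and the other components of $b$ vanish:
\begin{gather*}
w^3=(-M_{11}\beta_1,\ M_{22},\ 0),\qquad
w^1=(0,\ M_{21}\beta_1-M_{22},\ M_{33}\beta_3),\\
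w^2=(M_{12}-M_{11}\beta_1,\ 0,\ M_{32}-M_{33}\beta_3).
\end{gather*}
As $M_{11}\to0$, the component $w^3_1$ tends to zero and the other five nonzero components have finite nonzero limits. We can thus fix $f_0$, once and for all, so that
\[
w^2_1>0,\qquad\Lambda:=\frac{w^3_2\,w^1_3\,w^2_1}{|w^3_1\,w^1_2\,w^2_3|}\ge4 .
\]
We then fix $\gamma$ corresponding to $c$, and $g$ as in Proposition~\ref{prop:flux} iii).

\begin{definition}
A \textbf{fluid path} with bound $K$ is a Lipschitz map $\ell:[0,\infty)\to[0,\infty)^3$ such that $\dot\ell=c+Mb$, where $0\le b_j\le K$ and $b_j=0$ almost everywhere on $\{\ell_j>0\}$.
\end{definition}

The following is the spiral of \cite{BEK}; see \cite[Section 3]{BDH}.

\begin{lemma}[spiral lemma]\label{lem:spiral}
Given $K$, there are $\eta_0>0$ and $C_*>1$ with the following property. For every fluid path with $\ell_1(0)=1$ and $\ell_2(0),\ell_3(0)\le\eta_0$, there are times $1/C_*\le\tau'<\tau''\le C_*$ such that
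\[
\ell_1(\tau')=0,\qquad3\le\ell_1(\tau'')\le C_*,\qquad\ell_2(\tau'')=\ell_3(\tau'')=0 .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:signs} throughout. While $\ell_1>0$ we have $b_1=0$, so $\dot\ell_3\le c_3<0$ wherever $\ell_3>0$. Hence $\ell_3$ reaches zero in time $O(\eta_0)$ and stays there. From $\dot\ell_3=0$ we get $b_3\ge\beta_3$, and so $\dot\ell_2\ge w^3_2>0$. Then $\ell_2>0$, $b_2=0$ and $b_3=\beta_3$. Thus $\dot\ell=w^3$ until the time $\tau'$ at which $\ell_1$ vanishes.

Next, while $\ell_2>0$, we have $\dot\ell_1=c_1+M_{11}b_1$. So $\ell_1$ stays zero and $b_1=\beta_1$. It follows that $\dot\ell_3\ge w^1_3>0$, and $\dot\ell=w^1$ until $\ell_2$ vanishes.

Finally, while $\ell_3>0$, we have $\dot\ell_2\le c_2<0$ wherever $\ell_2>0$. So $\ell_2$ stays zero, $b_2\ge\beta_2$ and $\dot\ell_1\ge w^2_1>0$. Thus $\dot\ell=w^2$ until the time $\tau''$ at which $\ell_3$ vanishes. At that time $\ell_1=\Lambda+O(\eta_0)$.
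\end{proof}

\section{Small waves over long distances}\label{sec:5}

Between two fronts the solution will be a small wave, which after rescaling solves
\begin{equation}\label{eq:small}
z_t+F(z)_y=z_{yy}+\delta z_{yyy},\qquad F(0)=F'(0)=0,\quad|F''-1|\le\tfrac1{100},\quad0\le\delta\le1 .
\end{equation}
We show that it obeys the Lax--Oleinik formula up to an error which is a power of the time elapsed, with exponent less than one. This is a quantitative form, for \eqref{eq:small}, of the fact that one entropy suffices for a convex flux \cite{Panov}. The idea of testing the entropy identity with a function of the potential comes from De Lellis, Otto, and Westdickenberg \cite{DOW}.

Let $F^*$ be the Legendre transform of $F$. Let $Z$ be the potential defined by $Z_y=z$ and $Z_t=-F(z)+z_y+\delta z_{yy}$. For a point $P$ of the $(t,y)$-plane, we write
\[
\mathcal Q(P,T)=P+[-T,0]\times[-\Theta T,\Theta T].
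\]

\begin{lemma}[approximate Lax--Oleinik formula]\label{lem:LO}
Given $B$, there are constants $\Theta,T_*,C$ with the following property. Let $T\ge T_*$, and let $z$ be a smooth solution of \eqref{eq:small} with $|z|,|z_y|,|z_{yy}|\le B$ on $\mathcal Q(P,T)$.
\begin{itemize}
\item[i)] For two points of $P+[-T,0]\times[-\Theta T/2,\Theta T/2]$ with $t_1<t_2$,
\[
Z(t_2,y_2)-Z(t_1,y_1)\le(t_2-t_1)F^*\Big(\frac{y_2-y_1}{t_2-t_1}\Big)+CT^{1/2}.
\]
\item[ii)] There is $\xi$ with $|\xi|\le\Theta/4$ such that
\[
Z(P)-Z\big(P-T(1,\xi)\big)\ge TF^*(\xi)-CT^{4/5}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $P=(0,0)$. The function $Z$ is Lipschitz, with a constant depending only on $B$. Let $\widetilde Z$ be its mollification in $y$ at scale $T^{1/2}$. Then $|Z-\widetilde Z|\le CT^{1/2}$, and Jensen's inequality gives $\widetilde Z_t+F(\widetilde Z_y)\le CT^{-1/2}$. Integrating along the segment between the two points proves i).

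For ii), put $h=T^{2/5}$, $\tau=h^2-t$ and $\zeta=-\tau F^*(-y/\tau)$. Then $p=\zeta_y$ satisfies $\zeta_t+F(p)=0$ and $|p_y|\le2h^{-2}$. Set
\[
W=Z-Z(0,0)-\zeta,\qquad w=W_y=z-p,\qquad\Psi=e^{-W/h},\qquad H=h^{-1/2}+\tfrac12w^2 .
\]
Since $F^*$ grows quadratically, there is $\Theta_1=\Theta_1(B)$ such that $W\ge\tau$ wherever $|y|\ge\Theta_1\tau$. We take $\Theta=16\Theta_1$ and work in the region $|y|\le2\Theta_1\tau$, where $p$ and $w$ are bounded.

Define
\[
\mathcal D=F(z)-F(p)-F'(p)w,\qquad\mathcal E=\int_p^z(s-p)\big(F'(s)-F'(p)\big)\,ds .
\]
The equations for $z$ and $\zeta$ give
\begin{align*}
\Psi_t+F'(p)\Psi_y&=h^{-1}\Psi\,(\mathcal D-z_y-\delta z_{yy}),\\
H_t+F'(p)H_y+\mathcal E_y&=w(z_{yy}+\delta z_{yyy})+O(h^{-2}).
\end{align*}
Write $\equiv$ for equality up to the $y$-derivative of a function which is $O(\Psi)$. Since $\Psi_y=-h^{-1}w\Psi$, we obtain
\[
(\Psi H)_t\equiv\frac\Psi h(H\mathcal D-w\mathcal E)-\frac{\Psi H}h(z_y+\delta z_{yy})+\Psi w(z_{yy}+\delta z_{yyy})+O(\Psi h^{-2}).
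\]
We integrate by parts, using $w_y=z_y+O(h^{-2})$ and the bounds on $z_y,z_{yy}$. With $\mathcal R=\Psi\,(h^{-1}|z_y|+h^{-2})$, we find
\begin{gather*}
\Psi wz_{yy}\equiv-\Psi z_y^2+O(\mathcal R),\qquad
h^{-1}\Psi Hz_{yy}\equiv O(\mathcal R),\\
\Psi wz_{yyy}\equiv-\tfrac12\Psi(z_y^2)_y+h^{-1}\Psi w^2z_{yy}+O(\mathcal R)\equiv O(\mathcal R).
\end{gather*}
Now $C\mathcal R-\Psi z_y^2\le C'\Psi h^{-2}\le C'h^{-3/2}\Psi H$. Moreover $\mathcal D\le0.505\,w^2$ and $w\mathcal E\ge0.33\,w^4$, so that
\[
H\mathcal D-w\mathcal E\le h^{-1/2}\mathcal D\le2h^{-1/2}H .
\]
Altogether, $(\Psi H)_t\le Ch^{-3/2}\Psi H$ up to the $y$-derivative of a function which is $O(\Psi)$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-\Theta_1,\Theta_1]$ and supported in $[-2\Theta_1,2\Theta_1]$. The function $\mathcal I(t)=\int\chi(y/\tau)\Psi H\,dy$ satisfies
\[
\mathcal I'\le Ch^{-3/2}\mathcal I+Ce^{-\tau/h}.
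\]
For large $T$ we have $Ch^{-3/2}\le1/(2h)$, and hence
\[
\mathcal I(0)\le e^{CTh^{-3/2}}\mathcal I(-T)+Che^{-h}.
\]
Since $W(0,0)=0$, we have $\mathcal I(0)\ge h^{-1/2}/C$. On the other hand $\mathcal I(-T)\le CTe^{-\min W(-T,\cdot)/h}$, the minimum being over $|y|\le2\Theta_1(T+h^2)$. Therefore
\[
\min W(-T,\cdot)\le CTh^{-1/2}+Ch\log T\le CT^{4/5}.
\]
Write the minimum point as $y=-\xi T$. Replacing $T+h^2$ by $T$ in $\zeta(-T,y)$ costs $O(h^2)=O(T^{4/5})$. This proves ii).
\end{proof}

We call $\xi$ a \emph{$T$-slope at $P$}, and $P-T(1,\xi)$ its \emph{foot}. The number $(F^*)'(\xi)$ is the associated \emph{state}.

\begin{lemma}\label{lem:slopes}
Assume that the hypotheses of Lemma~\ref{lem:LO} hold on $\mathcal Q(P,3T)$, with $T$ large. Let $p$ be the state of a $T$-slope $\xi$ at $P=(t,y)$.
\begin{itemize}
\item[i)] If $p'$ is the state of a $T'$-slope $\xi'$ at its foot, and $T/2\le T'\le2T$, then $|p-p'|\le CT^{-1/10}$.
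\item[ii)] With $l=T^{9/10}$,
\[
\frac1l\int_y^{y+l}z(t,\cdot)-CT^{-1/10}\le p\le\frac1l\int_{y-l}^yz(t,\cdot)+CT^{-1/10}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Add the two lower bounds, and apply Lemma~\ref{lem:LO} i) to $P$ and the second foot. This gives
\[
TF^*(\xi)+T'F^*(\xi')-(T+T')F^*\Big(\frac{T\xi+T'\xi'}{T+T'}\Big)\le CT^{4/5}.
\]
By uniform convexity $T|\xi-\xi'|^2\le CT^{4/5}$, which is i). Next apply Lemma~\ref{lem:LO} i) to $(t,y\pm l)$ and the first foot:
\[
Z(t,y\pm l)-Z(t,y)\le T\big(F^*(\xi\pm l/T)-F^*(\xi)\big)+CT^{4/5}\le\pm pl+CT^{4/5}.
\]
Dividing by $l$ gives ii).
\end{proof}

\section{General construction}\label{sec:6}

\subsection{Initial data and a priori assumptions}

Let $\mathcal U$ be a compact interval whose interior contains the states $u_j$ and the ranges of the four fronts. Let $\delta>0$ be small. Fix $\chi_j\in C_c^\infty$ with $\int\chi_j\phi_j'=1$, and let $(a^0,s^0)$ solve \eqref{eq:reduced} with $b=0$. By the Fredholm alternative, there is a bounded function $k_j$ with
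\[
L_jk_j=g(\phi_j)-a_j^0-s_j^0(\phi_j-u_{j-1}),\qquad\int\chi_jk_j=0 .
\]
It tends exponentially to $a_j^0/2$ at $-\infty$ and to $a_{j+1}^0/2$ at $+\infty$. Choose $X_1^0<\dots<X_4^0$ with successive differences $\delta^{-2},\delta^{-1},\delta^{-1}$, and set
\[
\uapp(t,x)=u_0+\sum_{j=1}^4\Big[(\phi_j+\delta k_j)(x-X_j^0-\delta s_j^0t)-u_{j-1}-\tfrac12\delta a_j^0\Big].
\]
We consider all smooth $f$ and all $\uin\in C_b^\infty$ such that
\begin{equation}\label{eq:data}
\|f-f_0-\delta g\|_{C^{12}(\mathcal U)}<\delta^2,\qquad\|\uin-\uapp(0,\cdot)\|_{C^{12}(\RR)}<\delta^2 .
\end{equation}
On bounded time intervals, $\uapp$ solves \eqref{eq:main} up to an error $O(\delta^2)$. Hence
\begin{equation}\label{eq:initial}
\|u(t)-\uapp(t)\|_{C^8}=O(\delta^2)\quad\text{for bounded }t .
\end{equation}

As long as $u$ is close to a superposition of well separated fronts, the implicit function theorem provides positions $X_j(t)$ such that
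\[
u=\Phi+\delta v,\qquad\Phi=u_0+\sum_j\big(\phi_j(x-X_j)-u_{j-1}\big),\qquad\int v\,\chi_j(x-X_j)\,dx=0 .
\]
We define
\[
I=\frac J\delta,\qquad s_j=\frac{\dot X_j}\delta,\qquad\ell_j=X_{j+1}-X_j,\qquad
b_j=\frac{\kappa_j}\delta e^{-\ell_j},\qquad\kappa_j=6\,\Big|\frac{A_j^+A_{j+1}^-}{N_j}\Big|\frac{\Delta_j}{e_j}.
\]
We \emph{define} $a_j(t)$, $1\le j\le4$, by the third equation in \eqref{eq:reduced}, and put $\tilde a_j=a_j+\Delta_js_j$.

Fix a large constant $K$. Let $[0,t_*)$ be the maximal interval on which the decomposition exists and
\begin{equation}\label{eq:boot}
\|v(t)\|_\infty\le K,\qquad b_j(t)\le K\quad(j=1,2,3).
\end{equation}
Below, $C$ and $O(\cdot)$ may depend on $K$, while $C_0$ denotes constants independent of $K$. The symbol $o(1)$ refers to $\delta\to0$ with $K$ fixed. All estimates are uniform in $t<t_*$ and in $f,\uin$ satisfying \eqref{eq:data}.

The $j$-th \emph{gap}, $0\le j\le4$, is the region $X_j(t)<x<X_{j+1}(t)$, with $X_0=-\infty$ and $X_5=+\infty$. In it we write
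\[
\din=\min(t,\,x-X_j),\qquad\dout=X_{j+1}-x,\qquad d=\min(\din,\dout),\qquad\rho(d)=\max(d^{-1/2},\delta).
\]

Since $\Phi_x+\Phi_{xx}=\sum f_0(\phi_i)$, we have
\begin{equation}\label{eq:v}
v_t+I_x=\sum_is_i\phi_i'(x-X_i),\qquad
I=\delta^{-1}\Big(f(\Phi+\delta v)-\sum_if_0(\phi_i)\Big)-v_x-v_{xx}.
\end{equation}
In the $j$-th gap, the product of the two adjacent tails is $O(e^{-\ell_j}e^{-(x-X_j)})$, and $e^{-\ell_i}=O(\delta)$ for each $i$. Hence $f(\Phi)-\sum f_0(\phi_i)=f(u_j)+O(\delta e^{-d})$ there, and likewise for the derivatives. Differentiating the orthogonality conditions gives
\begin{equation}\label{eq:speed}
s_j=\int I_x\,\chi_j(x-X_j)\,dx+O(\delta),\qquad|s_j|\le C,
\end{equation}
where the bound follows by moving all derivatives onto $\chi_j$.

\begin{lemma}\label{lem:reg}
We have $\|v\|_{C^8}+\|I\|_{C^6}\le C$. In each gap,
\[
|\del_x^kv|\le C\rho(d)^k\quad(k\le3),\qquad I=2v+O(\rho(d)).
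\]
\end{lemma}

\begin{proof}
For bounded $t$ the first bound follows from \eqref{eq:initial}. For larger $t$, apply Duhamel's formula to \eqref{eq:v} over a short time $\tau$, with one derivative on the kernel. Suppose the derivatives of order less than $k$ are bounded. By \eqref{eq:kernel},
\[
\|\del^kv(t)\|_\infty\le C\tau^{-3/4}+C\tau^{1/4}\Big(1+\sup_{t'\le t}\|\del^kv(t')\|_\infty\Big).
\]
For small fixed $\tau$ the last term is absorbed. This proves the first bound by induction.

In the $j$-th gap, \eqref{eq:v} becomes
\begin{equation}\label{eq:gap}
v_t+F_j(v)_x=v_{xx}+v_{xxx}+S,\qquad F_j(v)=\delta^{-1}\big(f(u_j+\delta v)-f(u_j)\big),
\end{equation}
where $S$ and its first two derivatives are $O(e^{-d})$. The function $F_j(v)-2v$ and its derivatives are $O(\delta)$ for $|v|\le K$.

Let $\mathcal M_k(r)$ be the supremum of $|\del^kv|$ over the part of the gap where $d\ge r$, and assume the claim for orders less than $k$. For $r\ge10$, apply Duhamel's formula for $\del_t+2\del_x-\del_x^2-\del_x^3$ over the time $\tau=\min(r/10,\theta\delta^{-2})$, where $\theta$ is a small constant. The part $|y|\le r/4$ of the kernel involves only points with $d\ge r/2$. The rest contributes $O(e^{-r/30})$ by \eqref{eq:kernel}. Thus
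\[
\mathcal M_k(r)\le C\tau^{-1/2}\rho(r)^{k-1}+C\delta\tau^{1/2}\big(\mathcal M_k(r/2)+\rho(r)^k\big)+Ce^{-r/30}.
\]
We have $\delta\tau^{1/2}\le\theta^{1/2}$, $\tau^{-1/2}\le C_\theta\rho(r)$ and $\rho(r/2)\le2\rho(r)$. The quantity $\sup_r\mathcal M_k(r)\rho(r)^{-k}$ is finite because $\rho\ge\delta$. For small $\theta$ it is absorbed, and so it is bounded by $C$. The formula for $I$ now follows from \eqref{eq:v}.
\end{proof}

\subsection{The solution near the fronts and between them}

\begin{lemma}[front lemma]\label{lem:near}
Uniformly for $y$ in any bounded interval,
\begin{align*}
I(t,X_j+y)&=a_j+s_j\big(\phi_j(y)-u_{j-1}\big)+o(1),\\
|v(t,X_j+y)|&\le C_0\big(1+|a_j|+|s_j|+b_j\big)+o(1),
\end{align*}
where $C_0$ does not depend on the interval.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any sequence $\delta_n\to0$, with arbitrary admissible data and times $t_n<t_*$. If $t_n$ is bounded, it follows from \eqref{eq:initial}, which also gives $a_j=a_j^0+o(1)$ and $s_j=s_j^0+o(1)$.

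Suppose $t_n\to\infty$. By Lemma~\ref{lem:reg} and \eqref{eq:J}, a subsequence of $I(t_n+t,X_j(t_n)+y)$ converges locally, with its derivatives, to a bounded solution $\hat I$ of $\hat I_t=\cL_j\hat I$ on $t\le0$. By Lemma~\ref{lem:liouville}, $\hat I=a+s(\phi_j-u_{j-1})$. By \eqref{eq:speed}, $s_j(t_n)\to s$.

We may assume that $b_j(t_n)\to\hat b$ and that $v(t_n,X_j+\cdot)\to\hat v$, with $\hat v$ bounded and $\int\chi_j\hat v=0$. For bounded $y$, the tail of the next front is $A_{j+1}^-e^{y-\ell_j}+O(\delta^2)$, and all other tails are $O(\delta^2)$. So \eqref{eq:v} yields
\begin{equation}\label{eq:limit}
\hat I=-L_j\hat v+g(\phi_j)+\kappa_j^{-1}A_{j+1}^-\,\hat b\,V_je^y,
\end{equation}
the last term being absent if $j=4$. Since $V_je^y=-L_je^y$, identity \eqref{eq:wronskian} gives $\int\psi_jV_je^y=6A_j^+/N_j$, which is negative. Multiplying \eqref{eq:limit} by $\psi_j$ and integrating, we find
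\[
a+e_js=\gamma_j-\sigma_{j+1}\frac{e_j}{\Delta_j}\hat b .
\]
Therefore $a_j(t_n)\to a$, which proves the first assertion. The second follows from \eqref{eq:limit} and \eqref{eq:fredholm}.
\end{proof}

The next result bounds the solution in a gap by what enters the gap. The leading constant is independent of $K$, of the time, and of the length of the gap.

\begin{proposition}[approximate maximum principle]\label{prop:max}
Fix $R\ge10$. Let $\omega$ be the supremum of $|v|$ over the points of the $j$-th gap where $\din=R$ and $\dout\ge R$. Then, in the part of this gap where $d\ge R^2$,
\[
|v|\le\omega+CR^{-1/2}+o(1),
\]
with $C$ independent of $R$.
\end{proposition}

\begin{proof}
Put $\ell_*=\delta^{-5/2}$ and $\mathcal P=\del_t+F_j'(v)\del_x-\del_x^2$. By \eqref{eq:gap} and Lemma~\ref{lem:reg},
\[
|\mathcal Pv|\le C(d^{-3/2}+\delta^3).
\]

\emph{Step 1: the inflow layer.} Consider
\[
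\mathcal B=C_1\big(2R^{-1/2}-t^{-1/2}-(x-X_j)^{-1/2}+R^{1/2}\dout^{-1/2}\big).
\]
On $\{d\ge R\}$ we have $\mathcal B\ge0$. Since $F_j'(v)=2+O(\delta)$ and $\dot X_i=O(\delta)$, we also have $\mathcal P\mathcal B\ge\frac12C_1d^{-3/2}$ there. On $\{\dout=R\}$ we have $\mathcal B\ge C_1$. Take $C_1$ large, depending only on $K$. The parabolic maximum principle, applied with the barriers $\omega+\mathcal B+C\delta^3t$ and $\omega+\mathcal B+C\delta^3(x-X_j)$, gives $|v|\le\omega+\mathcal B+C\delta^3\din$. In particular,
\begin{equation}\label{eq:inflow}
|v|\le\omega':=\omega+3C_1R^{-1/2}+C\delta^{1/2}\qquad\text{if }R\le\din\le3\ell_*,\quad\dout\ge R^2 .
\end{equation}

\emph{Step 2: the far zone.} We claim that $|v|\le\omega'+o(1)$ where $d\ge2\ell_*$. Consider
\[
z=\frac{u-u_j}\delta=v+O(\delta^{-1}e^{-d})
\]
as a function of the rescaled variables $\delta^2t$ and $y=\delta(x-f'(u_j)t)$. It solves \eqref{eq:small} with
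\[
F(z)=\delta^{-2}\big(f(u_j+\delta z)-f(u_j)-\delta f'(u_j)z\big).
\]
By \eqref{eq:local} and \eqref{eq:data}, $F''=1+O(\delta^2)$ for $|z|\le K+1$, and we modify $F$ outside this range. By Lemma~\ref{lem:reg}, $z$ and its first three $y$-derivatives are bounded by a constant $B=B(K)$ on $\{d\ge\ell_*/4\}$. We continue to measure $d,\din,\dout$ in the original variables.

First, $z_y\le o(1)$ on $\{d\ge\ell_*\}$. Otherwise, since $\delta^2\ell_*\to\infty$, translations and compactness would produce a bounded solution of $z_t+zz_y=z_{yy}$ on $t\le0$ with $z_y(0,0)>0$. This contradicts Oleinik's inequality $z_y(0,\cdot)\le1/T$, which holds for every $T>0$.

Next, fix a large $T_0$ and a point $P_0$ with $d(P_0)\ge\frac32\ell_*$. Given $P_n$, let
\[
T_n=\min\big(2^nT_0,\ \delta^2\din(P_n)/30\big).
\]
Choose a $T_n$-slope at $P_n$, and call its state $p_n$ and its foot $P_{n+1}$. We stop at the first index $n=n_*$ with $\din(P_n)\le2\ell_*$.

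In the original variables each step goes backward in time by $\delta^{-2}T_n$, with velocity $2+O(\delta)$. It therefore increases $\dout$ by at least $\delta^{-2}T_n$, and decreases $\din$ by an amount between $\delta^{-2}T_n$ and $3\delta^{-2}T_n$. This has the following consequences for small $\delta$.
\begin{itemize}
\item The chain stops, $d(P_n)\ge\frac32\ell_*$ for all $n\le n_*$, and $\frac12\le T_{n+1}/T_n\le2$.
\item The box $\mathcal Q(P_n,3T_n)$ has duration at most $\din(P_n)/10$ and half-width $3\Theta T_n/\delta\le C\delta\,d(P_n)$ in the original variables. So it lies in $\{d\ge\ell_*/4\}$, and Lemmas~\ref{lem:LO} and~\ref{lem:slopes} apply.
\item Whenever $T_n<2^nT_0$, the step multiplies $\din$ by at most $29/30$. Hence $\sum T_n^{-1/10}$ is bounded by two geometric series, and is at most $CT_0^{-1/10}$.
\end{itemize}
Lemma~\ref{lem:slopes} i) now gives $|p_0-p_{n_*}|\le CT_0^{-1/10}$. At $P_{n_*}$, the two averages in Lemma~\ref{lem:slopes} ii) involve only points covered by \eqref{eq:inflow}. Therefore
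\[
|p_0|\le\omega'+CT_0^{-1/10}+o(1).
\]

Let $P=(t,y)$ be a point with $d(P)\ge2\ell_*$, and let $l=T_0^{9/10}$. Start the chain at $P_0=(t,y-l)$. By the upper bound on $z_y$ and Lemma~\ref{lem:slopes} ii),
\[
z(P)\le\frac1l\int_{y-l}^yz(t,\cdot)+o(1)\le p_0+CT_0^{-1/10}+o(1).
\]
Starting instead at $(t,y+l)$ gives the corresponding lower bound. So $|z(P)|\le\omega'+CT_0^{-1/10}+o(1)$. As $T_0$ is arbitrary, the claim follows.

\emph{Step 3: the outflow layer.} By Steps 1 and 2, $|v|\le\omega'+o(1)$ on $\{\dout=2\ell_*,\ \din\ge R\}$. On the region $\{R\le\dout\le2\ell_*,\ \din\ge R\}$ we apply the maximum principle with the barrier
\[
\omega'+o(1)+\mathcal B+C\delta^3(2\ell_*-\dout).
\]
Since $\mathcal B\le3C_1R^{-1/2}$ for $\dout\ge R^2$, the proof is complete.
\end{proof}

\subsection{Global dynamics}

\begin{proposition}\label{prop:global}
There is $K$ such that $t_*=\infty$ for all small $\delta$. Moreover, for $0\le t_1<t_2$,
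\begin{equation}\label{eq:macro}
\ell(t_2)-\ell(t_1)=\delta\int_{t_1}^{t_2}\big(c+Mb+o(1)\big)\,dt+O\big(\delta|\ell(t_1)|+\delta|\ell(t_2)|\big),
\end{equation}
where $\ell=(\ell_1,\ell_2,\ell_3)$.
\end{proposition}

\begin{proof}
\emph{Step 1: transmission across a gap.} Let $1\le j\le4$ and consider a point of the $j$-th gap with $\din=R$ and $\dout\ge R$. If $t=R$, then $|v|\le C_0$ by \eqref{eq:initial}. If $x=X_j+R$, then $2v=\tilde a_j+O(R^{-1/2})+o(1)$ by Lemmas~\ref{lem:reg} and~\ref{lem:near}. Proposition~\ref{prop:max} gives
\begin{equation}\label{eq:vgap}
|v|\le\tfrac12\sup_t|\tilde a_j|+C_0+CR^{-1/2}+o(1)\qquad\text{where }d\ge R^2 .
\end{equation}
In the gap $j=0$, the identity $a_1^0=0$ gives in the same way $|v|\le CR^{-1/2}+o(1)$.

We evaluate these bounds at $x=X_{j+1}-R^2$, where $2v=a_{j+1}+O(R^{-1})+o(1)$. For $t\le R^2$ we use $a_{j+1}=a_{j+1}^0+o(1)$ instead. Since $R$ is arbitrary,
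\begin{equation}\label{eq:transmit}
a_1=o(1),\qquad\sup_t|a_{j+1}|\le\sup_t|\tilde a_j|+C_0\quad(1\le j\le3).
\end{equation}

\emph{Step 2: conservation of mass.} For $1\le j\le3$, Lemma~\ref{lem:near} at $y=0$ and \eqref{eq:J} give
\[
\frac d{dt}\int_{X_j}^{X_{j+1}}(u-u_j)\,dx=\delta\big(\tilde a_j-a_{j+1}+o(1)\big).
\]
The integral equals $\int_0^\infty(\phi_j-u_j)+\int_{-\infty}^0(\phi_{j+1}-u_j)+O(\delta\ell_j)$. Hence
\begin{equation}\label{eq:mass}
\delta\int_{t_1}^{t_2}\big(a_{j+1}-\tilde a_j+o(1)\big)\,dt=O\big(\delta\ell_j(t_1)+\delta\ell_j(t_2)\big).
\end{equation}
So the time integrals of $a_j,s_j,b_j$ satisfy the linear system \eqref{eq:reduced} up to the errors in \eqref{eq:transmit} and \eqref{eq:mass}. Since $\dot\ell_j=\delta(s_{j+1}-s_j)$, this proves \eqref{eq:macro} on $[0,t_*)$.

\emph{Step 3: the fronts do not collide.} We now use only the definitions of $a_j$ and $a_{j+1}$, together with \eqref{eq:mass} for the single gap $j$. They express $\int(s_{j+1}-s_j)$ in terms of $a_j$, $b_j$ and $b_{j+1}$. The coefficient of $b_j$ is $M_{jj}$. That of $b_{j+1}$ is $M_{j,j+1}>0$ for $j=1,2$, and $b_4=0$. Thus
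\begin{equation}\label{eq:repel}
\ell_j(t_2)-\ell_j(t_1)\ge\delta\int_{t_1}^{t_2}\big(M_{jj}b_j-C_0(1+|a_j|)\big)\,dt-C\delta\big(\ell_j(t_1)+\ell_j(t_2)\big).
\end{equation}
Suppose that $|a_j|\le K_j$, with $K_j$ independent of $K$. For $j=1$ this holds by \eqref{eq:transmit}. Choose $K_j'\ge1$ with $M_{jj}K_j'\ge C_0(1+K_j)$.

We claim that $b_j<2K_j'$. Otherwise, since $b_j(0)=o(1)$, there is an interval $[t_1,t_2]$ on which $b_j\ge K_j'$, with $b_j(t_1)=K_j'$ and $b_j(t_2)=2K_j'$. On this interval $\ell_j\le\log(\kappa_j/\delta)$, so the right-hand side of \eqref{eq:repel} is at least $-o(1)$. But the left-hand side equals $-\log2$, a contradiction.

It follows that $b_j$, $s_j$ and $\tilde a_j$ are bounded independently of $K$. By \eqref{eq:transmit}, so is $a_{j+1}$. By induction, all of $a_j,b_j,s_j,\tilde a_j$ are bounded by a constant $C_0$.

\emph{Step 4: conclusion.} Choose $R$, depending on $K$, so that $CR^{-1/2}\le1$ in \eqref{eq:vgap}. Then $|v|\le C_0$ wherever $d\ge R^2$. Within distance $R^2$ of a front the same bound follows from Lemma~\ref{lem:near}, and for $t\le R^2$ it follows from \eqref{eq:initial}. Take $K$ larger than twice all these constants $C_0$, and then $\delta$ small. Then \eqref{eq:boot} holds with $K/2$ in place of $K$, and so $t_*=\infty$.
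\end{proof}

From now on $K$ is fixed.

\begin{lemma}\label{lem:cycle}
There is $C_2>1$ such that, for all small $\delta$, there are times $t_n<t_n'<t_{n+1}$, $n\ge1$, with $t_n\to\infty$, $t_{n+1}\le C_2t_n$, and
\[
\frac{\ell_1(t_n)}{t_n}\ge\frac\delta{C_2},\qquad\frac{\ell_1(t_n')}{t_n'}\le\frac\delta{2C_2}.
\]
\end{lemma}

\begin{proof}
Fix $\eta\le\eta_0$. Call a time $\bar t$ \emph{good} if $l:=\ell_1(\bar t)\ge\delta^{-2}/2$ and $\ell_2(\bar t),\ell_3(\bar t)\le\eta l$. For small $\delta$ the time $t_0=0$ is good.

Consider any sequence $\delta\to0$ and any good times $\bar t$. The functions
\[
\tau\mapsto l^{-1}\ell(\bar t+l\tau/\delta)
\]
are uniformly Lipschitz, so a subsequence converges locally uniformly. We may assume that the corresponding functions $b$ converge weakly-$*$. Where the $j$-th component of the limit is positive, $b_j=\kappa_j\delta^{-1}e^{-\ell_j}$ tends to zero, because $l\ge\delta^{-2}/2$. By \eqref{eq:macro}, the limit is a fluid path, and Lemma~\ref{lem:spiral} applies to it.

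Consequently, for small $\delta$, every good time $t_n$ is followed by a time $t_n'$ and a good time $t_{n+1}>t_n'$ such that, with $l_n=\ell_1(t_n)$,
\[
\frac{l_n}{C_*}\le\delta(t_n'-t_n),\qquad\delta(t_{n+1}-t_n)\le C_*l_n,\qquad
\ell_1(t_n')\le\eta l_n,\qquad2l_n\le l_{n+1}\le2C_*l_n .
\]
Summing a geometric series, we get $l_n/(2C_*^2)\le\delta t_n\le C_*l_n$ for $n\ge1$. Thus
\[
\frac{\ell_1(t_n)}{t_n}\ge\frac\delta{C_*},\qquad\frac{\ell_1(t_n')}{t_n'}\le C_*\eta\delta,\qquad t_{n+1}\le(1+2C_*^3)t_n .
\]
Take $C_2=1+2C_*^3$ and $\eta\le1/(2C_*C_2)$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>0$. There exist a generic polynomial flux $f_*$, a smooth function $\uin_*$ which is constant near $-\infty$ and near $+\infty$, a compact interval $\mathcal U$, and $\kappa>0$, with the following property. Let $f$ be a generic flux, and let $\uin\in C_b^\infty$ have limits $u_\pm$ at $\pm\infty$. Assume that
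\[
\|f-f_*\|_{C^{12}(\mathcal U)}<\kappa,\qquad\|\uin-\uin_*\|_{C^{12}(\RR)}<\kappa .
\]
Then the solutions $u^\eps$ of \eqref{eq:dd} satisfy the following.
\begin{enumerate}
\item They are defined for all $t\ge0$ and take values in $\mathcal U$. Every sequence $u^{\eps_k}$ with $\eps_k\to0$ has a subsequence converging in $L^1_{\rm loc}$ to an entropy solution of the Riemann problem \eqref{eq:cl}--\eqref{eq:riemann}.
\item None of these limit points is self-similar.
\item There are uncountably many limit points. In particular, $u^\eps$ has no limit as $\eps\to0$, even in the sense of distributions.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we may take $\alpha=1$. Fix $\delta$ so small that Proposition~\ref{prop:global} and Lemma~\ref{lem:cycle} apply and $K\delta<1/4$. We may also assume $u_0\le-2$. The conditions \eqref{eq:data} are open. They are met by a generic polynomial $f_*$, and by a function $\uin_*$ obtained by cutting off the tails of $\uapp(0,\cdot)$. This defines $\kappa$. The first assertion follows from Proposition~\ref{prop:global} and Lemmas~\ref{lem:reg} and~\ref{lem:compact}.

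Let $u^\infty$ be the limit of a sequence $u^{\eps_k}$. The functions $\eps_kX_j(t/\eps_k)$ are uniformly Lipschitz, so we may assume that they converge locally uniformly to functions $\xi_j(t)$. By \eqref{eq:boot}, $|u^\infty-u_j|\le K\delta$ almost everywhere between $\xi_j$ and $\xi_{j+1}$, with $\xi_0=-\infty$ and $\xi_5=+\infty$. The state $u_1$ is at distance at least $1$ from the other four. Therefore, for almost every $t$,
\[
\xi_2(t)-\xi_1(t)=\operatorname{meas}\big\{x:\ |u^\infty(t,x)-u_1|<\tfrac12\big\}.
\]
If $u^\infty$ were self-similar, $(\xi_2-\xi_1)(t)/t$ would thus be constant.

By Lemma~\ref{lem:cycle}, for large $k$ we can choose $n_k$ with $\eps_kt_{n_k}\in[1,C_2]$, and then $\eps_kt'_{n_k}\in[1,C_2^2]$. Along a subsequence these times converge to some $t$ and $t'$, and
\[
\frac{(\xi_2-\xi_1)(t)}t\ge\frac\delta{C_2},\qquad\frac{(\xi_2-\xi_1)(t')}{t'}\le\frac\delta{2C_2}.
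\]
This proves the second assertion.

Finally, $u^\eps(\theta t,\theta x)=u^{\eps/\theta}(t,x)$ for $\theta>0$. So all the dilates $u^\infty(\theta t,\theta x)$ are limit points. They form a continuous curve in $L^1_{\rm loc}$, which is not constant because $u^\infty$ is not self-similar. Such a curve contains uncountably many points.
\end{proof}

\section{Concluding remarks}\label{sec:7}

Theorem~\ref{thm:main} does not prevent one from assembling self-similar solutions out of rarefactions and shocks with traveling wave profiles. It shows that no such construction can describe the limits of \eqref{eq:dd} for all generic fluxes. Discarding unstable profiles does not help, since the four fronts used here are stable. The front $\phi_2$ also shows that an undercompressive profile can be stable without being monotone, once the flux has enough inflection points.

Two restrictions should be kept in mind. First, the initial data are smooth, non-monotone approximations $\uin(x/\eps)$ of the Riemann data. They range over an open set, but we do not know whether the same behavior arises from the unsmoothed step or from a monotone layer. Second, the flux $f_0$ has six saddles and hence at least nine inflection points. We have not tried to minimize this number, and the argument says nothing about fluxes with one or two inflection points. It would be of interest to find the least number of inflection points for which convergence can fail.

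\end{document}
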